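\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\PIexp}{PIexp}
\newcommand{\gr}{\text{-}\mathrm{gr}}

\begin{document}

\title[Words in matrix units and graded PI-exponents]{Words in matrix units
and non-integer PI-exponents of semigroup graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.\,S.~Gordienko proved that every two-element semigroup other than the group
grades a finite dimensional associative algebra whose graded PI-exponent is not
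an integer, and that such an algebra can be graded-simple with exponent smaller
than its dimension. We give a short self-contained proof of this theorem, for
the same algebras and with the same exponents $4+2\sqrt2$ and $3+2\sqrt2$.
Both bounds for the codimensions are obtained by counting words in $2\times2$
matrix units, and no representation theory is used. The proof works over every
field and determines the $n$th graded codimension up to a factor $O(n^2)$.
\end{abstract}

\maketitle

When an algebra is graded by a semigroup rather than by a group, different
homogeneous components may overlap modulo a non-graded ideal. This can change
the growth of the codimensions of graded polynomial identities in a way that
is impossible for groups.

For associative PI-algebras graded by finite groups in characteristic $0$, the
exponent of this growth is an integer by the work of E.~Aljadeff, A.~Giambruno,
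and D.~La~Mattina~\cite{AljaGia, AljaGiaLa, GiaLa}. This is the graded analog of
Amitsur's conjecture. In 2014 A.\,S.~Gordienko~\cite[Theorems~3--5]{Gordienko}
showed that the analog fails for finite dimensional algebras graded by any of
the four two-element semigroups that are not groups. Later A.\,S.~Gordienko,
G.~Janssens, and E.~Jespers~\cite{GJJ} computed the exponent for a large family
of graded-simple algebras $A$ with $A/J(A)\cong M_2(F)$, and
Gordienko~\cite{GordienkoHSimple} proved that the exponent exists for every
finite dimensional graded-simple algebra in characteristic $0$.

All three papers rely on representations of symmetric groups. The proof
in~\cite{Gordienko}, which builds on ideas of S.\,P.~Mishchenko, A.\,B.~Verevkin,
and M.\,V.~Zaicev~\cite{MishZai, VerZaiMishch}, replaces the grading with a
generalized $H$-action, confines the cocharacter to a polytope, applies a
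polynomial bound for multiplicities, and maximizes a function on the polytope.
The lower bound then requires two families of alternating polynomials and a
verification that Young symmetrizers do not annihilate their products.

Here we avoid all of these steps. Each of the algebras has a homogeneous basis
that is mapped to matrix units of $M_2(F)$. A product of basis elements can be
nonzero only if $e_{12}$ and $e_{21}$ occur in it almost equally often, and
counting such words gives the upper bound. Conversely, for at least
one $n$th of the balanced words we write down a single monomial, and these
monomials are linearly independent because their values form a triangular
matrix (Lemma~\ref{LemmaOrder}). The result is one formula for the exponent
(Theorem~\ref{TheoremBounds}), which contains the three theorems
of~\cite{Gordienko} on non-integer exponents
(Theorems~\ref{TheoremT1}--\ref{TheoremT3}). The separate results
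of~\cite{Gordienko} on structure theory and on gradings with integer exponents
are not discussed here.

The algebras, the height function $\theta$, the observation that $\theta$ is
bounded on nonzero products, and the proof of graded simplicity are taken
from~\cite{Gordienko}. Graded codimensions were computed by counting paths by
D.~Haile and M.~Natapov~\cite{HaileNatapov} for crossed product gradings on
matrix algebras. The rotation in Lemma~\ref{LemmaGood} is the classical cycle
lemma argument (see~\cite{DvoretzkyMotzkin}). The permutation in
Lemma~\ref{LemmaOrder} is suggested by the correspondence of J.~Fran\c con and
G.~Viennot~\cite{FranconViennot} between Motzkin paths and the peaks, valleys,
double ascents, and double descents of permutations. No result from these
papers is assumed in the proofs.

\section{Two-element semigroups}

We use the notation $T_1$, $T_2$, $T_3$ of~\cite{Gordienko}. Thus
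$T_1=\lbrace0,1\rbrace$ with the usual multiplication,
$T_2=\lbrace0,\nu\rbrace$ with all products equal to $0$, and
$T_3=\lbrace\varepsilon_1,\varepsilon_2\rbrace$ with
$\varepsilon_i\varepsilon_j=\varepsilon_j$. The opposite semigroup of $T_3$ is
denoted by $T_3^{\,\mathrm{op}}$.

Up to isomorphism, there are no other two-element semigroups besides the group.
Indeed, if $T=\lbrace a,b\rbrace$ and $a^2=b$, then $T$ is a group when $a^3=a$
and $T\cong T_2$ when $a^3=b$. If both elements are idempotent, then
$T\cong T_1$ when $ab=ba$, and $T$ is isomorphic to $T_3$ or
$T_3^{\,\mathrm{op}}$ when $ab\ne ba$.

\section{Graded polynomial identities and their codimensions}
\label{SectionCodim}

Throughout the paper $F$ is an arbitrary field, $T$ is a semigroup, and $A$ is a
finite dimensional associative $F$-algebra with a \textit{$T$-grading}
$A=\bigoplus_{t\in T}A^{(t)}$, where $A^{(g)}A^{(t)}\subseteq A^{(gt)}$. A nonzero
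element $b\in A^{(t)}$ is \textit{homogeneous of degree} $\deg b=t$. We call $A$
\textit{graded-simple} if $A^2\ne0$ and no proper nonzero ideal of $A$ is spanned
by homogeneous elements.

A polynomial in non-commuting variables $x_i^{(t)}$, $i\in\mathbb N$, $t\in T$,
is a \textit{graded polynomial identity} of $A$ if it vanishes under all
substitutions $x_i^{(t)}\mapsto a_i^{(t)}\in A^{(t)}$. Let $\Id^{T\gr}(A)$ be the
set of these identities, and let $P_n^{T\gr}$ be the span of the monomials
$x_{\sigma(1)}^{(t_1)}\cdots x_{\sigma(n)}^{(t_n)}$, $\sigma\in S_n$,
$t_i\in T$. The \textit{graded codimensions} and the \textit{graded PI-exponent}
(when the limit exists) are
$$c_n^{T\gr}(A):=\dim\frac{P_n^{T\gr}}{P_n^{T\gr}\cap\Id^{T\gr}(A)},\qquad
\PIexp^{T\gr}(A):=\lim_{n\to\infty}\sqrt[n]{c_n^{T\gr}(A)}.$$

Let $\mathcal B$ be a homogeneous basis of $A$. We refer to its elements as
\textit{letters} and to tuples $u=(u_1,\ldots,u_n)\in\mathcal B^n$ as
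\textit{words}. For $f\in P_n^{T\gr}$ let $f(u)\in A$ be the value of $f$ when
$x_i^{(t)}$ is replaced with $u_i$ for $t=\deg u_i$ and with $0$ for all other
$t$. The value of $f$ under an arbitrary substitution
$x_i^{(t)}\mapsto a_i^{(t)}$ is a multilinear function of the elements
$a_i=\sum_t a_i^{(t)}$, so $f$ is an identity if and only if $f(u)=0$ for all
$u\in\mathcal B^n$. Therefore, $c_n^{T\gr}(A)$ is the dimension of the space of
functions
\begin{equation}\label{EqFunctions}
\mathcal B^n\to A,\quad u\mapsto f(u),\qquad\text{where } f\in P_n^{T\gr}.
\end{equation}

\section{Words in matrix units}

Denote by $e_{pq}$, $1\leqslant p,q\leqslant2$, the matrix units of $M_2(F)$.

\begin{theorem}\label{TheoremBounds}
Suppose that there is a surjective homomorphism of algebras
$\pi\colon A\to M_2(F)$ that maps each $A^{(t)}$ injectively onto a subspace
spanned by matrix units. Let $k_{pq}$ be the number of $t\in T$ with
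$e_{pq}\in\pi(A^{(t)})$, and let
$$d:=k_{11}+k_{22}+2\sqrt{k_{12}k_{21}}.$$
Then there is a constant $C$ such that
$$\frac{d^{\,n-2}}{n^2}\leqslant c_n^{T\gr}(A)\leqslant Cd^{\,n}
\quad\text{for all } n\in\mathbb N.$$
In particular, $\PIexp^{T\gr}(A)$ exists and equals $d$.
\end{theorem}

We keep these assumptions until the end of Section~\ref{SectionBounds}, where the
theorem is proved. Let $\mathcal B$ consist of all homogeneous elements whose
images under $\pi$ are matrix units. Then $\mathcal B$ is a basis of $A$, a letter
is determined by its degree and its image, and exactly $k_{pq}$ letters have the
image $e_{pq}$. Since $\pi$ is surjective, all $k_{pq}\geqslant1$.

The \textit{height} of a letter $b$ with $\pi(b)=e_{pq}$ is $\theta(b):=q-p$. The
height of a word is the sum of the heights of its letters. Let $N_n(h)$ be the
number of words of length $n$ and height $h$, and put $z:=\sqrt{k_{21}/k_{12}}$.

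\begin{lemma}\label{LemmaCount}
For all $n\geqslant0$ and $h\in\mathbb Z$ we have
$N_n(h)\leqslant z^{-h}d^{\,n}$ and $N_n(0)\geqslant d^{\,n-1}/(n+1)$.
\end{lemma}
\begin{proof}
Put $a_n(h):=N_n(h)z^h$. Since $k_{12}z=k_{21}z^{-1}=\sqrt{k_{12}k_{21}}$, we have
$$\sum_{h=-n}^n a_n(h)y^h=\Bigl(\sum_{b\in\mathcal B}(zy)^{\theta(b)}\Bigr)^n
=\Bigl(k_{11}+k_{22}+\sqrt{k_{12}k_{21}}\,\bigl(y+y^{-1}\bigr)\Bigr)^n.$$
Hence $a_n(-h)=a_n(h)$ and $\sum_h a_n(h)=d^{\,n}$, which gives the first
inequality. By the Cauchy--Schwarz inequality,
$$N_{2m}(0)=\sum_{h=-m}^m a_m(h)a_m(-h)=\sum_{h=-m}^m a_m(h)^2
\geqslant\frac{d^{\,2m}}{2m+1}.$$
Finally, $N_{2m+1}(0)\geqslant N_{2m}(0)$, because we can append a letter of
height $0$.
\end{proof}

We say that a word $w\in\mathcal B^n$ is \textit{good} if $\pi(w_n)=e_{21}$ and
the positions $i<n$ with $\theta(w_i)\ne0$ can be split into pairs $(i,j)$ such
that $i<j$, $\pi(w_i)=e_{12}$, and $\pi(w_j)=e_{21}$.

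\begin{lemma}\label{LemmaGood}
There are at least $d^{\,n-2}/n^2$ good words of length $n\geqslant 1$.
\end{lemma}
\begin{proof}
Let $v$ be a word of length $n-1$ and height $0$. Cut it as $v=v'v''$, where $v'$
is a prefix (possibly empty) of the least height. Then all prefixes of the word
$v''v'$ have non-negative height. So in $v''v'$ the $s$th letter of height $1$
precedes the $s$th letter of height $-1$ for every $s$, and we pair them.
Appending a letter with the image $e_{21}$, we obtain a good word. This word and
the length of $v'$ determine $v$. Hence there are at least $N_{n-1}(0)/n$ good
words, and we apply Lemma~\ref{LemmaCount}.
\end{proof}

\section{Ascents, descents, and bounds for graded codimensions}
\label{SectionBounds}

Define the \textit{weight} of a word $u\in\mathcal B^n$ by
$\rho(u):=\sum_{i=1}^n i\,\theta(u_i)$.

\begin{lemma}\label{LemmaOrder}
For every good word $w\in\mathcal B^n$ there is $\sigma\in S_n$ such that
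\begin{enumerate}
\item $\pi(w_{\sigma(1)}\cdots w_{\sigma(n)})=e_{21}$;
\item if $u\in\mathcal B^n$, $\pi(u_{\sigma(1)}\cdots u_{\sigma(n)})=e_{21}$, and
$\pi(u_i)\ne\pi(w_i)$ for some $i$, then $\rho(u)>\rho(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We list the numbers $1,\ldots,n$ in blocks. The first block consists of all $i$
with $\pi(w_i)=e_{22}$, in increasing order, followed by $n$. The other blocks are
the pairs $(i,j)$ from the definition of a good word and the singletons $(i)$ with
$\pi(w_i)=e_{11}$; we arrange them in decreasing order of their first entries. Let
$\sigma(1),\ldots,\sigma(n)$ be the resulting list.

The product of the matrices $\pi(w_i)$ along the first block is $e_{21}$, and
along any other block it is $e_{11}$. This proves the first assertion. Thus we can
write $\pi(w_{\sigma(s)})=e_{p_{s-1}p_s}$ with $p_0=2$ and $p_n=1$. Inside a block
the list increases and adjacent matrix units share the index $2$. Between two
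blocks the list decreases and the shared index is $1$. In other words, for
$1\leqslant s<n$,
\begin{equation}\label{EqAscent}
p_s=2\ \text{ if }\ \sigma(s)<\sigma(s+1),\qquad
p_s=1\ \text{ if }\ \sigma(s)>\sigma(s+1).
\end{equation}

Now let $u$ be as in the second assertion. Then
$\pi(u_{\sigma(s)})=e_{q_{s-1}q_s}$ for some $q_s\in\lbrace1,2\rbrace$ with
$q_0=p_0$ and $q_n=p_n$. Summation by parts gives
\begin{align*}
\rho(u)-\rho(w)&=\sum_{s=1}^n\sigma(s)\bigl((q_s-p_s)-(q_{s-1}-p_{s-1})\bigr)\\
&=\sum_{s=1}^{n-1}(q_s-p_s)\bigl(\sigma(s)-\sigma(s+1)\bigr).
\end{align*}
By~\eqref{EqAscent}, every term of the last sum with $q_s\ne p_s$ is positive, and
by assumption there is at least one such term.
\end{proof}

\begin{example}
If the letters of $w$ have the images
$e_{12},e_{11},e_{22},e_{12},e_{21},e_{21},e_{21}$ and the pairs are $(1,5)$ and
$(4,6)$, then the blocks are $(3,7)$, $(4,6)$, $(2)$, $(1,5)$. The corresponding
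product is $(e_{22}e_{21})(e_{12}e_{21})(e_{11})(e_{12}e_{21})=e_{21}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{TheoremBounds}]
We begin with the upper bound. A nonzero product
$u_{\sigma(1)}\cdots u_{\sigma(n)}$ of letters is homogeneous, so its image under
$\pi$ is nonzero. This image is then a matrix unit $e_{pq}$, and the word $u$ has
height $q-p\in\lbrace-1,0,1\rbrace$. Hence the functions~\eqref{EqFunctions}
vanish on the words of all other heights. By Lemma~\ref{LemmaCount},
$$c_n^{T\gr}(A)\leqslant\bigl(N_n(-1)+N_n(0)+N_n(1)\bigr)\dim A
\leqslant\bigl(z+1+z^{-1}\bigr)d^{\,n}\dim A.$$

For the lower bound, we assign to each good word $w\in\mathcal B^n$ the monomial
$$f_w:=x_{\sigma(1)}^{(\deg w_{\sigma(1)})}\cdots
x_{\sigma(n)}^{(\deg w_{\sigma(n)})},$$
where $\sigma$ is the permutation given for $w$ by Lemma~\ref{LemmaOrder}. For any
word $u$ the matrix $\pi(f_w(u))$ is either zero or a matrix unit, and
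$\pi(f_w(w))=e_{21}$. Suppose that $\pi(f_w(u))=e_{21}$ and $u\ne w$. As
$f_w(u)\ne0$, we have $\deg u_i=\deg w_i$ for all $i$. Therefore,
$\pi(u_i)\ne\pi(w_i)$ for some $i$, and Lemma~\ref{LemmaOrder} yields
$\rho(u)>\rho(w)$.

Consider the square matrix, with rows and columns indexed by the good words, that
has the $(2,1)$-entry of $\pi(f_w(u))$ in the position $(w,u)$. We have just shown
that it is upper triangular with $1$ on the diagonal once the words are ordered by
non-decreasing weight. Thus the monomials $f_w$ are linearly independent modulo
$\Id^{T\gr}(A)$, and Lemma~\ref{LemmaGood} completes the proof.
\end{proof}

\begin{remark}
Since $\dim A=k_{11}+k_{12}+k_{21}+k_{22}$, we have
$d=\dim A-\bigl(\sqrt{k_{12}}-\sqrt{k_{21}}\bigr)^2$. So the exponent falls below
the dimension exactly when $e_{12}$ and $e_{21}$ occur in different numbers of
components.
\end{remark}

\section{Non-integer graded PI-exponents for $T_1$ and $T_2$}

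In each of the three theorems below, $A=M_2(F)\oplus V$ as a vector space, where
$V\subset M_2(F)$ is spanned by matrix units. The two homogeneous components are
$$M:=\lbrace(a,0)\mid a\in M_2(F)\rbrace,\qquad
D:=\lbrace(v,v)\mid v\in V\rbrace,$$
and the projection $\pi(a,v):=a$ is a homomorphism of algebras. It maps $M$ and
$D$ bijectively onto $M_2(F)$ and $V$. Hence Theorem~\ref{TheoremBounds} applies,
with $k_{pq}=2$ for $e_{pq}\in V$ and $k_{pq}=1$ for $e_{pq}\notin V$.

Let $\UT_2(F):=\langle e_{11},e_{12},e_{22}\rangle_F$.

\begin{theorem}[{cf.~\cite[Theorem~3]{Gordienko}}]\label{TheoremT1}
Let $A=M_2(F)\oplus\UT_2(F)$ with the multiplication $(a,u)(b,v)=(ab,uv)$. Then
$A^{(0)}=M$, $A^{(1)}=D$ is a $T_1$-grading and $\PIexp^{T_1\gr}(A)=4+2\sqrt2$.
\end{theorem}
\begin{proof}
We get a grading because $M$ is an ideal and $D$ is a subalgebra. Here
$k_{11}=k_{12}=k_{22}=2$ and $k_{21}=1$, so $d=4+2\sqrt2$.
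\end{proof}

\begin{theorem}[{cf.~\cite[Theorem~4]{Gordienko}}]\label{TheoremT2}
Let $A=M_2(F)\oplus\UT_2(F)$ with the multiplication $(a,u)(b,v)=(ab,0)$. Then
$A^{(0)}=M$, $A^{(\nu)}=D$ is a $T_2$-grading and
$\PIexp^{T_2\gr}(A)=4+2\sqrt2$.
\end{theorem}
\begin{proof}
We get a grading because $A^2\subseteq M$. The numbers $k_{pq}$ are those of
Theorem~\ref{TheoremT1}.
\end{proof}

\section{A $T_3$-graded-simple algebra with a non-integer graded PI-exponent}

Let $I$ be the left ideal $\langle e_{12},e_{22}\rangle_F$ of $M_2(F)$.

\begin{theorem}[{cf.~\cite[Theorem~5]{Gordienko}}]\label{TheoremT3}
Let $A=M_2(F)\oplus I$ with the multiplication $(a,u)(b,v)=(ab,av)$. Then
$A^{(\varepsilon_1)}=M$, $A^{(\varepsilon_2)}=D$ is a $T_3$-grading and
$$\PIexp^{T_3\gr}(A)=\PIexp^{T_3^{\,\mathrm{op}}\gr}(A^{\mathrm{op}})
=3+2\sqrt2<6=\dim A.$$
\end{theorem}
\begin{proof}
We get a grading because $M$ and $D$ are left ideals. Here $k_{12}=k_{22}=2$ and
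$k_{11}=k_{21}=1$, so $d=3+2\sqrt2$. The same components define a
$T_3^{\,\mathrm{op}}$-grading on the opposite algebra $A^{\mathrm{op}}$, and for
this algebra we compose $\pi$ with the transposition. This interchanges $k_{12}$
and $k_{21}$ and does not change $d$.
\end{proof}

\begin{proposition}\label{PropositionSimple}
The algebra $A$ of Theorem~\ref{TheoremT3} is graded-simple, and so is
$A^{\mathrm{op}}$.
\end{proposition}
\begin{proof}
Clearly $A^2\ne0$. Let $W$ be an ideal containing a homogeneous element $(a,u)$.
Then $a\ne0$ and $(a,0)=(a,u)(1,0)\in W$, so $M\subseteq W$ by the simplicity of
$M_2(F)$. Now $(0,v)=(1,0)(0,v)\in W$ for all $v\in I$, whence $W=A$. The algebra
$A^{\mathrm{op}}$ has the same ideals as $A$.
\end{proof}

Theorems~\ref{TheoremT1}--\ref{TheoremT3} and
Proposition~\ref{PropositionSimple} give the main result of~\cite{Gordienko}, now
without the assumption that $F$ has characteristic $0$.

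\begin{corollary}
Let $F$ be a field and let $T$ be a two-element semigroup that is not a group.
Then there is a finite dimensional associative $T$-graded $F$-algebra whose graded
PI-exponent exists and is irrational. For $T=T_3$ and $T=T_3^{\,\mathrm{op}}$ the
algebra can be chosen graded-simple, with the exponent strictly smaller than the
dimension.
\end{corollary}

\end{document}
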